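# Geometric realizations of finite-dimensional DG algebras in bounded dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov proved that the perfect complexes over a finite-dimensional DG algebra embed into the derived category of a smooth projective variety with a full exceptional collection. Over an algebraically closed field, we show that the dimension of this variety can be bounded in terms of the nilpotency index $n$ of the radical alone. In characteristic zero, if no full exceptional collection is required, a rational variety of dimension $n+2$ suffices for $n\ge3$. This is optimal up to an additive constant. The same bounds hold for ordinary algebras of global dimension $n$, and every acyclic quiver is realized on a threefold.

## 1. Introduction

The field $k$ is algebraically closed. Varieties are smooth, projective and connected unless stated otherwise. We write $D(X)$ and $D(\Lambda)$ for the bounded derived categories of coherent sheaves and of finite-dimensional right modules, with their DG enhancements. An *embedding* is a fully faithful quasi-functor. A DG algebra $A$ is *realized on* $V$ if $\operatorname{Perf}A$ embeds into $D(V)$. Equivalently, $A\simeq\operatorname{REnd}(E)$ for some $E\in D(V)$.

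### Previous results

Orlov realized finite-dimensional algebras and proper categories with a full exceptional collection in [O1], and directed algebras by vector bundles in [O2]. He then proved that every finite-dimensional DG algebra is realized on a variety with a full exceptional collection [O3, Theorem 3.3]. His theorem also has a version over arbitrary fields, under a separability hypothesis. Raedschelders and Stevenson [RS] showed that it applies to all proper connective DG algebras, and Efimov [E] showed that it applies to phantoms.

These constructions use iterated projective bundles whose number and ranks grow with the algebra. The least possible dimension of $V$ is the *geometric dimension* of [K], and two lower bounds for it are relevant here.

* Belmans and Raedschelders [BR] realized some quivers on surfaces. They proved, in characteristic zero, that others, including $A_4$, cannot be so realized.
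* Olander [Ol] proved that an embedding $D(X)\to D(V)$ forces $\dim X\le\dim V$.

I know of no earlier general upper bound independent of the size of the algebra, even for path algebras.

### New results

A *block* is a finite set of exceptional objects with $\operatorname{RHom}=0$ between distinct members. Say that $A$ has *level at most $n$* if one of the following holds:

* **(a)** $A$ is a finite-dimensional DG algebra, and the Jacobson radical $J$ of its underlying algebra satisfies $J^n=0$.
* **(b)** $A$ is a finite-dimensional algebra of global dimension at most $n$.
* **(c)** $\operatorname{Perf}A$ embeds into a proper pretriangulated DG category with a full exceptional collection consisting of at most $n$ blocks.

**Theorem A.** *If $A$ has level at most $n$, where $n\ge2$, then $A$ is realized on a rational variety $V$ with a full exceptional collection and $\dim V\le 6(3n^2)^n$.*

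**Theorem B.** *Let $\operatorname{char}k=0$. If $A$ has level at most $n$, where $n\ge3$, then $A$ is realized on a rational variety of dimension $n+2$.*

**Theorem C.** *The path algebra of any finite acyclic quiver is realized on a threefold with a full exceptional collection. The threefold is obtained from $\mathbb P^3$ by blowing up one point for each vertex and then one rational curve for each arrow.*

Theorem A is Orlov's theorem with a bound that does not depend on $\dim_kA$, the number of simple modules, the grading or the differential. As in [O3], the image is admissible when $A$ is smooth.

Theorem B is optimal up to an additive constant. The Beilinson algebra of $\mathbb P^d$ has global dimension $d$ and satisfies $J^{d+1}=0$. By [Ol], no bound below $n-1$ can hold in case (a), and none below $n$ in case (b). Theorem C is sharp by [BR].

I do not determine the optimal additive constant in Theorem B. I also do not claim that its varieties have full exceptional collections.

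The proofs first construct a functor that is correct on $\operatorname{Ext}$ groups in low degrees. The remaining error is an exact functor, and we remove it by gluing on one block. This imitates Wall's method of killing projective top homology by attaching cells; a different DG version of Wall's ideas appears in [E]. The use of projective bundles and blow-ups to realize gluings comes from [O1].

## 2. Standard facts

Functors between derived categories are derived. We put $\operatorname{fib}=\operatorname{Cone}[-1]$, taken in the enhancement. The space $\mathbb P(\mathcal F)$ parametrizes rank one quotients.

**(F1)** For a smooth divisor $\iota:F\to V$ we have
$$\operatorname{RHom}_V(\iota_*a,c)=\operatorname{RHom}_F(a,\iota^*c\otimes\mathcal O_F(F))[-1].$$
There is also a triangle
$$\operatorname{RHom}_F(a,b)\to\operatorname{RHom}_V(\iota_*a,\iota_*b)\to\operatorname{RHom}_F(a,b\otimes\mathcal O_F(F))[-1].$$

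**(F2)** [O0] Let $\tau:V\to X$ be the blow-up of a smooth, possibly disconnected, subvariety $Y$ of codimension at least two. Let $\iota:E\to V$ be the exceptional divisor and $p:E\to Y$ its projection. Then $\tau^*$ and $j=\iota_*p^*$ are embeddings, and
$$\operatorname{RHom}(ja,\tau^*b)=0,\qquad \operatorname{RHom}(\tau^*b,ja)=\operatorname{RHom}_Y(b|_Y,a).$$
If $X$ and $Y$ have full exceptional collections, so does $V$. If $X$ has one, so does every $\mathbb P(\mathcal F)$ over $X$.

**(F3)** Let $\mathcal T$ be generated by a subcategory $\mathcal T'$ and a block $\{E_s\}$ with $\operatorname{RHom}(E_s,\mathcal T')=0$. Suppose there are morphisms $M_s\to E_s$, with $M_s\in\mathcal T'$, inducing isomorphisms on $\operatorname{RHom}(t,-)$ for all $t\in\mathcal T'$. Suppose $\mathcal T'$ is embedded in $\mathcal D$, and $\mathcal D$ contains a block with the same properties relative to the same $M_s$. Then the embedding extends to $\mathcal T$.

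Indeed, a DG category with a semiorthogonal decomposition is the gluing of its components along the $\operatorname{RHom}$ bimodule [O1, Proposition 3.8]. Here the two bimodules are quasi-isomorphic.

## 3. Reduction to finite global dimension

**Lemma 3.1.** *Let $\Lambda$ be a finite-dimensional algebra of global dimension at most $g$, and let $M_s\in D(\Lambda)$ be finitely many objects. There are a finite-dimensional algebra $\Lambda^+$ of global dimension at most $\max(g+1,2)$, an embedding $D(\Lambda)\subset D(\Lambda^+)$, and a block in $D(\Lambda^+)$ related to the $M_s$ as in (F3).*

*Proof.* First consider one complex $M$, in degrees $[a,b]$. Let $\Gamma$ be the algebra whose left modules are the representations of
$$z_a\to w_a\to z_{a+1}\to w_{a+1}\to\cdots\to z_b\to w_b$$
in which each composite $z_q\to w_q\to z_{q+1}$ vanishes.

Its indecomposable projectives and simples fit into exact sequences
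$$0\to P(z_{q+1})\to P(w_q)\to P(z_q)\to S(z_q)\to0,$$
where $P(z_{b+1})=0$. The image of $P(w_q)$ is $S(w_q)$. Hence $\operatorname{gl.dim}\Gamma\le2$.

Put $\ker d^q$ at $z_q$ and $M^q$ at $w_q$, with the inclusions and differentials as arrows. This gives a $\Gamma$–$\Lambda$ bimodule $T$. As a complex of vector spaces, $M$ is a sum of shifts of $k$ and of $k\xrightarrow{\sim}k$. These summands give the modules $P(z_q)$ and $P(w_q)$, so $T$ is projective over $\Gamma$.

Let $U$ be the complex of right modules $U^q=e_{w_q}\Gamma$, whose differential is the path from $w_q$ to $w_{q+1}$. Then $U\otimes_\Gamma T=M$. The endomorphism complex of $U$ is the difference map $k^{b-a+1}\to k^{b-a}$, in degrees $0$ and $1$. So $U$ is exceptional.

For several $M_s$, take the product of these algebras and the sum of these bimodules. We get a block $\{U_s\}$ with $U_s\otimes_\Gamma T=M_s$. Set
$$\Lambda^+=\begin{pmatrix}\Gamma&T\\0&\Lambda\end{pmatrix}.$$
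Extension by zero takes projective $\Lambda$-modules to projectives and embeds $D(\Lambda)$.

For a complex $U$ of projective right $\Gamma$-modules, put $U^+=U\otimes_\Gamma(\Gamma\ \ T)$. The functor $U\mapsto U^+$ is an embedding, and $\operatorname{RHom}(U^+,D(\Lambda))=0$. There is an exact sequence
$$0\to U\otimes_\Gamma T\to U^+\to U\to0,$$
and $\operatorname{RHom}(D(\Lambda),U)=0$. So $\{U_s^+\}$ is the required block.

Finally, apply this sequence to a minimal resolution $U$ of a simple $\Gamma$-module $S$. Then $U\otimes_\Gamma T$ is quasi-isomorphic to the $\Lambda$-module $S\otimes_\Gamma T$. Hence $\operatorname{pd}_{\Lambda^+}S\le\max(g+1,2)$. The remaining simples have projective dimension at most $g$. ∎

By [O3, Theorem 2.19], in case (a) the category $\operatorname{Perf}A$ embeds into a proper category with a full semi-exceptional collection of length at most $n$. Since $k$ is algebraically closed, the distinct indecomposable summands of a semi-exceptional object form a block. So (a) implies (c).

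In case (c), the first block generates $D(k\times\dots\times k)$. A subcategory generated by an initial sequence of blocks is admissible, so the objects $M_s$ of (F3) exist for the next block. By Lemma 3.1 and induction, for $n\ge2$ the whole category embeds into some $D(\Lambda)$ with $\operatorname{gl.dim}\Lambda\le n$.

**It therefore suffices to prove Theorems A and B in case (b).**

## 4. An embedding criterion

From now on, $\Lambda$ is a basic finite-dimensional algebra of finite global dimension, with a complete set of primitive orthogonal idempotents $e_1,\dots,e_r$. Put
$$P_i=e_i\Lambda,\qquad R_i=\operatorname{rad}P_i,\qquad S_i=P_i/R_i.$$

Let $\Phi:D(\Lambda)\to\mathcal C$ be a quasi-functor and $b:B\to\Phi P_i$ a morphism. The object $K=\operatorname{fib}(B\to\Phi S_i)$ maps to $\operatorname{fib}(\Phi P_i\to\Phi S_i)=\Phi R_i$. Call $b$ *good* if the composite
$$\operatorname{RHom}_\Lambda(R_i,N)\to\operatorname{RHom}(\Phi R_i,\Phi N)\to\operatorname{RHom}(K,\Phi N)\tag{1}$$
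is a quasi-isomorphism for every module $N$. The same then holds for every $N\in D(\Lambda)$.

**Proposition 4.1.** *Suppose there is a good morphism $b_i:B_i\to\Phi P_i$ for each $i$. Let $j:\mathcal C\to\mathcal D$ be an embedding of pretriangulated DG categories. Let $G_1,\dots,G_r$ be a block in $\mathcal D$ such that*
$$\operatorname{RHom}(ja,G_i)=0,\qquad \operatorname{Hom}(G_i,ja)\cong\operatorname{Hom}(B_i,a),\tag{2}$$
*naturally in $a\in\mathcal C$. Then $D(\Lambda)$ embeds into $\mathcal D$.*

*Proof.* Put $\Theta=j\Phi$. By Yoneda's lemma, the isomorphism in (2) is induced by a morphism $G_i\to jB_i$. Its cone is left orthogonal to $j\mathcal C$. Hence the composite $\beta_i:G_i\to\Theta P_i$ is good.

Model $D(\Lambda)$ by bounded complexes of projectives. Work with h-projective DG $\mathcal D$-modules, and represent $\Theta$ by a cofibrant bimodule. We may then assume that $\Theta$ is a DG functor and that the $\beta_i$ are closed morphisms.

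Define
$$PM=\bigoplus_iMe_i\otimes_kP_i,\qquad GM=\bigoplus_iMe_i\otimes_kG_i.$$
Let $\varepsilon:PM\to M$ be multiplication. The $\beta_i$ give a map $\beta':GM\to\Theta PM$. The map $\beta_M=\Theta(\varepsilon)\beta'$ is strictly natural in $M$, so
$$\Psi M=\operatorname{fib}(\beta_M:GM\to\Theta M)$$
is a DG functor. We show that it is fully faithful.

In $\operatorname{Hom}(\Psi M,\Psi N)$, consider the maps that send $\Theta M[-1]$ into $\Theta N[-1]$. They form a subcomplex with acyclic quotient $\operatorname{Hom}(\Theta M,GN)[1]$. This subcomplex is the homotopy fibre product of $\operatorname{Hom}(GM,GN)$ and $\operatorname{Hom}(\Theta M,\Theta N)$ over $\operatorname{Hom}(GM,\Theta N)$.

Since the $G_i$ form a block, the map
$$\operatorname{Hom}_\Lambda(PM,N)=\bigoplus_i\operatorname{Hom}_k(Me_i,Ne_i)\to\operatorname{Hom}(GM,GN)$$
is a quasi-isomorphism. So we must show that the commutative square
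$$\begin{array}{ccc}
\operatorname{Hom}_\Lambda(M,N)&\xrightarrow{\ \varepsilon^*\ }&\operatorname{Hom}_\Lambda(PM,N)\\
\downarrow{\scriptstyle\Theta}&&\downarrow{\scriptstyle\beta'^*\Theta}\\
\operatorname{Hom}(\Theta M,\Theta N)&\xrightarrow{\ \beta_M^*\ }&\operatorname{Hom}(GM,\Theta N)
\end{array}$$
is homotopy cartesian.

The simples generate $D(\Lambda)$, so we may take $M$ to be the minimal resolution of $S_i$. The element $e_i\in M^0$ gives compatible homotopy equivalences $P_i\to PM$ and $G_i\to GM$. The induced map between the cones of the two rows is then (1) for $\beta_i$, which is a quasi-isomorphism. ∎

### Proof of Theorem C

Let $\Lambda$ be the path algebra. Let $X$ be the blow-up of $\mathbb P^3$ at points $p_1,\dots,p_r$, no three collinear, with exceptional divisors $F_i$. The line bundles $\mathcal O(-F_i)$ form a block, because the ideal sheaf of a point of $\mathbb P^3$ has no cohomology.

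For each arrow $\alpha\in e_i\Lambda e_l$, choose a smooth conic through $p_i$ and $p_l$. Move it by a general projective transformation fixing these two points, and let $Y_\alpha\subset X$ be its strict transform. These transformations act transitively off the line $p_ip_l$. They also act transitively on the tangent directions at either point other than that of the line. So, choosing the conics successively, we can make the $Y_\alpha$ pairwise disjoint and make each conic miss the other points $p_s$.

Put $Y=\bigsqcup Y_\alpha$ and $B_s=\mathcal O(-F_s)|_Y$. On the component $Y_\alpha\cong\mathbb P^1$, with $\alpha\in e_i\Lambda e_l$, define
$$\Phi M=Me_l\otimes\mathcal O(-1).$$
On this component $B_i\cong B_l\cong\mathcal O(-1)$, and the other $B_s$ are trivial. Define $b_l$ by the vector $e_l\in P_le_l$, define $b_i$ by $\alpha\in P_ie_l$, and let the other $b_s$ be zero.

On $Y_\alpha$, the object $K_s=\operatorname{fib}(B_s\to\Phi S_s)$ is zero for $s=l$, is $\mathcal O(-1)$ for $s=i$, and is $\mathcal O$ otherwise. So for each $i$ the map (1) is
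$$\operatorname{Hom}_\Lambda(R_i,N)\to\bigoplus_l\ \bigoplus_{\text{arrows }\alpha\in e_i\Lambda e_l}Ne_l,\qquad \varphi\mapsto(\varphi(\alpha))_\alpha.$$
It is bijective because $R_i=\bigoplus\alpha\Lambda$ and $\alpha\Lambda\cong P_l$. Now apply Proposition 4.1 on $\operatorname{Bl}_YX$, using (F2) and $G_i=\tau^*\mathcal O(-F_i)$. ∎

## 5. A triangular approximation

Assume $\operatorname{gl.dim}\Lambda\le n$, and put $m=n-1\ge1$. Then $\operatorname{pd}R_i\le m$.

Let $\Lambda_0=\bigoplus ke_i$. Let $\Lambda'$ be the algebra of upper triangular $n\times n$ matrices with entries in $\Lambda$ above the diagonal and diagonal entries in $k,\dots,k,\Lambda_0$. It is a basic algebra with acyclic quiver.

We write its right modules as rows. Its indecomposable projectives are of two kinds:

* the modules $Q_a=(0,\dots,0,k,\Lambda,\dots,\Lambda)$, with $k$ in position $a\le m$;
* the simple modules $C_1,\dots,C_r$ supported in the last position.

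For a $\Lambda$-module $M$, let $M_{\ge a}=(0,\dots,0,M,\dots,M)$, starting in position $a$. Put $M'=M_{\ge1}$. The functor $M\mapsto M'$ is exact.

**Lemma 5.1.**

1. *The map $\operatorname{Ext}^q_\Lambda(M,N)\to\operatorname{Ext}^q_{\Lambda'}(M',N')$ is bijective for $q<m$ and injective for $q=m$.*
2. *There are good morphisms $B_i\to P_i'$ in which $B_i$ is a complex of projective $\Lambda'$-modules in degrees $[-m,0]$.*

*Proof.* Put $\Omega M=\ker(M\otimes_k\Lambda\to M)$. There are exact sequences
$$0\to(\Omega M)_{\ge a+1}\to M\otimes_kQ_a\to M_{\ge a}\to0.\tag{3}$$
They give a projective resolution of $M'$:
$$\mathbf P(M)=\big[(\Omega^mM)_{\ge n}\to\Omega^{m-1}M\otimes Q_m\to\dots\to M\otimes Q_1\big].$$
It is a subcomplex of $\mathbf R(M)'$, where $\mathbf R(M)$ is the following resolution of $M$:
$$\mathbf R(M)=\big[\Omega^mM\to\Omega^{m-1}M\otimes\Lambda\to\dots\to M\otimes\Lambda\big].$$

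The complex $\operatorname{Hom}_\Lambda(\mathbf R(M),N)$ computes $\operatorname{Ext}^q_\Lambda(M,N)$ for $q\le m$. Its restriction map to $\operatorname{Hom}_{\Lambda'}(\mathbf P(M),N')$ is bijective in degrees below $m$. In degree $m$ it is the inclusion $\operatorname{Hom}_\Lambda(\Omega^mM,N)\subset\operatorname{Hom}_{\Lambda_0}(\Omega^mM,N)$. This proves part 1.

The module $\Omega^mR_i$ is projective. As a $\Lambda_0$-module, write it as $U_0\oplus U_1$, where $U_1$ is its radical. Then $U_0\otimes_{\Lambda_0}\Lambda\cong\Omega^mR_i$. Let $K\subset\mathbf P(R_i)$ be the subcomplex obtained by replacing the leftmost term with $U_0$. Restriction gives an isomorphism
$$\operatorname{Hom}_\Lambda(\mathbf R(R_i),N)\cong\operatorname{Hom}_{\Lambda'}(K,N').\tag{4}$$

We have $K=\operatorname{fib}(R_i'\to U_1[m])$. Since $\operatorname{pd}S_i'\le m$, the map $R_i'\to U_1[m]$ extends to $P_i'$. Put $B_i=\operatorname{fib}(\mathbf P(P_i)\to U_1[m])$. Then $\operatorname{fib}(B_i\to S_i')\cong K$ over $R_i'$, and (4) says that $B_i\to P_i'$ is good. ∎

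## 6. Proof of Theorem A

The algebra $\Lambda'$ has only $m$ vertices outside the block $\{C_l\}$. It remains to keep large multiplicities from increasing the dimension. We do this by recording them as degrees of line bundles on $\mathbb P^1$.

Say that a vector bundle on $X$ has *width at most $w$* if it is isomorphic in $D(X)$ to $p_*\mathcal G[1]$. Here $p:X\times\mathbb P^1\to X$ is the projection and $\mathcal G$ is a vector bundle of rank at most $w$. Width is subadditive under direct sums and does not increase under pullback. For a line bundle $L$ and any $v$, the bundle $L^{\oplus v}$ has width at most one: take $\mathcal G=L\boxtimes\mathcal O(-v-1)$.

**Lemma 6.1.** *Let $M$ be a complex of vector bundles on $X$ in degrees $[1,b]$, whose widths sum to at most $w$. Then $M\cong\pi_*\mathcal F$ for a vector bundle $\mathcal F$ of rank at most $w$ on $X\times(\mathbb P^1)^b$, where $\pi$ is the projection to $X$.*

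*Proof.* We use induction on $b$, the case $b=0$ being trivial. Consider the truncation triangle
$$M^b[-b]\to M\to M^{<b}\xrightarrow{\delta}M^b[1-b].$$
Write $M^{<b}=\pi'_*\mathcal F'$, where $\pi':X'=X\times(\mathbb P^1)^{b-1}\to X$. Write $M^b=p_*\mathcal G[1]$.

Pull $\mathcal F'$, $\mathcal G$ and $\omega_{\pi'}$ back to $X'\times\mathbb P^1$. Then $\pi_*\mathcal F'=M^{<b}$ and $\pi_*(\mathcal G\otimes\omega_{\pi'})=M^b[-b]$. By adjunction and duality, $\pi_*$ induces isomorphisms
$$\operatorname{Ext}^1(\mathcal F',\mathcal G\otimes\omega_{\pi'})=\operatorname{Hom}_{X'}(\mathcal F',\pi'^*M^b\otimes\omega_{\pi'})=\operatorname{Hom}_X(M^{<b},M^b[1-b]).$$
Take $\mathcal F$ to be the extension corresponding to $\delta$. ∎

Let $X_0$ be the blow-up of $\mathbb P^2$ at $r$ points, with exceptional curves $F_l$. The sheaves $\mathcal O_{F_l}$ form a block.

**Lemma 6.2.** *Every sheaf $\bigoplus_l\mathcal O_{F_l}^{\oplus v_l}$ has a resolution by vector bundles in degrees $[-2,0]$, of total width at most four.*

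*Proof.* Choose $T_l\subset\mathbb P^1$ with $v_l$ elements, and put $\Delta=\bigsqcup F_l\times T_l$. The line bundle $L=\mathcal O(\sum F_l)\boxtimes\mathcal O(1)$ restricts on $\Delta$ to the determinant of the normal bundle, and $H^*(L^{-1})=0$.

Thus $\operatorname{Ext}^1(I_\Delta,L^{-1})=H^0(\mathcal O_\Delta)$. Serre's construction gives an exact sequence
$$0\to L^{-1}\to\mathcal V\to\mathcal O\to\mathcal O_\Delta\to0$$
with $\mathcal V$ locally free of rank two.

Twist by $\mathcal O_{\mathbb P^1}(-t)$ with $t\gg0$. This does not change $\mathcal O_\Delta$. The three bundles now have only first direct images on $X_0$, and these are locally free. Pushing forward gives the resolution. ∎

Say that $Q_a$ has *type* $a$ and that the $C_l$ have type $n$. Let $\mathcal T_a\subset D(\Lambda')$ be generated by the indecomposable projectives of type at least $a$.

A *model* of $\mathcal T_a$ consists of a tower $X$ of projective bundles over $X_0$ and an embedding $\mathcal T_a\subset D(X)$ with two properties:

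* $C_l$ goes to the pullback of $\mathcal O_{F_l}$;
* each $Q_s\in\mathcal T_a$ goes to a shifted line bundle $L_s[c_s]$ with $0\le c_s\le\dim X$.

In particular, $X_0$ is a model of $\mathcal T_n$.

**Lemma 6.3.** *Let $X$ be a model of $\mathcal T_a$ of dimension $x$. Let $M$ be a complex in degrees $[-m,0]$ of sums of projectives of type at least $a$. There is a tower of projective bundles $\varphi:Y\to X$ with $x+n\le\dim Y\le3n^2x$ such that*
$$\varphi_*\mathcal O(1)[x+n]\cong M,\qquad\varphi_*\mathcal O(-1)=0.$$

*Proof.* A nonzero map between indecomposable projectives either lowers the type or is a scalar endomorphism. So the summands of $M$ of type at least $s$ form a quotient complex $M_s$. We have $M_a=M$, and there are triangles
$$\operatorname{gr}_s\to M_s\to M_{s+1}\to\operatorname{gr}_s[1]\qquad(a\le s\le m).$$
Here $\operatorname{gr}_s\cong\bigoplus_{q=0}^mQ_s^{\oplus v_q}[q]$ for some multiplicities $v_q$. Likewise $M_n$ is a sum of copies of the $C_l[q]$ with $0\le q\le m$.

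By Lemma 6.2, $M_n$ is represented on $X$ by a complex of bundles in degrees $[-m-2,0]$, of total width at most $4n$.

Suppose $M_{s+1}$ has been represented by a complex of bundles. Take a sufficiently ample line bundle $\mathcal A$ and $x+1$ sections of it with no common zero. Their Koszul complex is a right resolution of $\mathcal O$ in degrees $[0,x]$, and its term in degree $t$ is a sum of copies of $\mathcal A^{t+1}$.

Tensoring with this resolution represents $\operatorname{gr}_s$ by a complex in degrees $[-x-m,x]$, of total width at most $n(x+1)$. By Serre vanishing, there are no higher Ext groups from the terms of $M_{s+1}$ to the terms of this complex. So $M_{s+1}\to\operatorname{gr}_s[1]$ is represented by a chain map, whose fibre represents $M_s$.

Thus $M$ is represented by a complex in degrees $[-x-m,x]$, of total width at most
$$4n+mn(x+1)\le2n^2x.$$
Here we used $x\ge2$. By Lemma 6.1, $M\cong\pi_*\mathcal F[x+n]$ for a bundle $\mathcal F$ on $X\times(\mathbb P^1)^{2x+n}$. Adding copies of $\mathcal O_{\mathbb P^1}(-1)$, we may assume that $\mathcal F$ has rank exactly $2n^2x$.

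Take $Y=\mathbb P(\mathcal F)$. The dimension bound follows from $3x+n\le n^2x$. ∎

*Proof of Theorem A.* Suppose $X$ is a model of $\mathcal T_{a+1}$. By (3), Lemma 6.3 applies to a resolution of $\operatorname{rad}Q_a=\Lambda_{\ge a+1}$. The inclusion $\operatorname{rad}Q_a\subset Q_a$ induces an isomorphism on $\operatorname{RHom}(t,-)$ for $t\in\mathcal T_{a+1}$.

On the resulting $Y$, the object $\mathcal O(1)[x+n]$ is exceptional and left orthogonal to $\varphi^*D(X)$. Its pushforward is $\operatorname{rad}Q_a$. By (F3), $Y$ is a model of $\mathcal T_a$. After $m$ steps we obtain a model $X$ of $\mathcal T_1=D(\Lambda')$ with $\dim X\le2(3n^2)^m$.

The morphisms $B_i\to P_i'$ of Lemma 5.1 remain good in $D(X)$. Apply Lemma 6.3 to each $B_i$. This gives towers $\varphi_i:Y_i\to X$ of dimension at most $y=2(3n^2)^n$. By duality there are shifted line bundles $\mathcal M_i$ on $Y_i$ with
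$$\operatorname{RHom}_X(B_i,a)=R\Gamma(Y_i,\mathcal M_i\otimes\varphi_i^*a).$$

Choose embeddings $Y_i\subset\mathbb P^{2y+1}$ and distinct points $t_i\in\mathbb P^1$. Together with the $\varphi_i$, these embed the $Y_i$ disjointly in $X\times\mathbb P^{2y+1}\times\mathbb P^1$. Let $V$ be the blow-up of their union, and let $\psi:V\to X$ be the projection.

With $j$ as in (F2), let $G_i=(j\mathcal M_i)^\vee$ be the derived dual. The $G_i$ form a block, and
$$\operatorname{RHom}(\psi^*a,G_i)=\operatorname{RHom}(j\mathcal M_i,\psi^*a^\vee)=0,$$
$$\operatorname{RHom}(G_i,\psi^*a)=R\Gamma(Y_i,\mathcal M_i\otimes\varphi_i^*a)=\operatorname{RHom}_X(B_i,a).$$
Proposition 4.1, applied to the embedding $\psi^*$, embeds $D(\Lambda)$ into $D(V)$.

The variety $V$ is rational and has a full exceptional collection by (F2). Its dimension is $\dim X+2y+2\le3y=6(3n^2)^n$. ∎

## 7. Proof of Theorem B

Now $\operatorname{char}k=0$ and $m=n-1\ge2$. A *bundle functor* on $Z$ is an exact $k$-linear functor from $\Lambda$-modules to coherent sheaves on $Z$ whose values are vector bundles.

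Theorem B follows from Proposition 4.1 and the next two propositions, since $m+3=n+2$.

**Proposition 7.1.** *There are a variety $\widetilde Z$ of dimension $m$, a bundle functor $\widetilde\Phi$ on it, and good morphisms $B_i\to\widetilde\Phi P_i$, where the $B_i$ are vector bundles of a common rank $\rho\ge2$.*

**Proposition 7.2.** *Let $B_1,\dots,B_r$ be vector bundles of rank $\rho\ge2$ on a variety $Z$ of dimension $m$. There are a rational variety $V$ of dimension $m+3$, an embedding $j:D(Z)\to D(V)$, and a block $G_1,\dots,G_r$ satisfying (2).*

### Proof of Proposition 7.1

**Step 1: hyperplane sections.** We use the following result of Orlov [O2, Theorem 2.6]. For a basic algebra with acyclic quiver, there is an exact functor from its modules to vector bundles on some variety $X$ whose derived functor is fully faithful.

Apply this to $\Lambda'$ and compose with $M\mapsto M'$. By Lemma 5.1 we get a bundle functor $\Phi$ such that
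$$\operatorname{Ext}^q_\Lambda(M,N)\to\operatorname{Ext}^q(\Phi M,\Phi N)\ \text{ is bijective for }q<m\text{ and injective for }q=m.\tag{5}$$
Multiplying by a projective space, assume $\dim X\ge m$.

Suppose $\dim X>m$, and take a sufficiently ample smooth hypersurface $H$. By Serre duality and vanishing, $\operatorname{Ext}^q(\Phi M,\Phi N(-H))=0$ for $q<\dim X$ and all simple $M,N$. The same then holds for all modules. So restriction to $H$ preserves (5). Repeating this, we obtain (5) on a variety $Z$ of dimension $m$.

**Step 2: the error is exact.** Choose $\rho\ge2$ with $\rho\ge\operatorname{rk}\Phi P_i$ for all $i$. Choose a line bundle $\mathcal H$ so ample that $\operatorname{Ext}^q(\mathcal H,\Phi N)=0$ for $q<m$ and all $N$. Put
$$\mathcal P_i=\Phi P_i\oplus\mathcal H^{\oplus(\rho-\operatorname{rk}\Phi P_i)},\qquad \mathcal R_i=\Phi R_i\oplus\mathcal H^{\oplus(\rho-\operatorname{rk}\Phi P_i)}.$$

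The map $\operatorname{Ext}^q_\Lambda(R_i,N)\to\operatorname{Ext}^q_Z(\mathcal R_i,\Phi N)$ is bijective for $q<m$ and injective for $q=m$. Both sides vanish for $q>m$. Let $\Xi_i(N)$ be the cokernel in degree $m$.

The cokernel of an injective map of long exact sequences is exact, so $\Xi_i$ is an exact functor. Hence $\Xi_i(N)=N\otimes_\Lambda\Xi_i(\Lambda)$, and $\Xi_i(\Lambda)$ is a projective left module.

**Step 3: the error is generated by points.** We have $\Phi M=M\otimes_\Lambda\Phi\Lambda$. By exactness, each fibre of $\Phi\Lambda$ is a projective left $\Lambda$-module. Lift one fibre $\Lambda$-linearly to local sections. This gives a dense open set $U\subset Z$ and a natural isomorphism
$$\Phi M|_U=\bigoplus_cM_c\otimes\mathcal O_U,\qquad M_c=Me_{l(c)},$$
where $c$ runs over a finite set.

Shrink $U$ so that $\mathcal H$ and $\omega_Z$ are trivial on it. Bases of the spaces $(R_i)_c$ and a trivialization of $\mathcal H$ give a frame $\mathfrak B_i$ of $\mathcal R_i|_U$. Extend it to a frame of $\mathcal P_i|_U$ by adding the vector $e_i\in(P_i)_c$ for each $c$ with $l(c)=i$.

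For $x\in U$, the Serre dual of evaluation at $x$ is a map
$$\gamma_x:\operatorname{Hom}_k(\mathcal R_i|_x,\Phi N|_x)\to\operatorname{Ext}^m_Z(\mathcal R_i,\Phi N).$$
A section of a vector bundle that vanishes on a dense set is zero. So the images of the $\gamma_x$ span, even if finitely many $x$ are excluded.

For $b\in\mathfrak B_i$, let $b^*$ be the dual frame vector. Define natural maps
$$\theta_{x,b,c}:N_c\to\operatorname{Ext}^m_Z(\mathcal R_i,\Phi N),\qquad v\mapsto\gamma_x(b^*\otimes v).$$
For $N=\Lambda$, the elements $\theta_{x,b,c}(e_{l(c)})$ span $\Xi_i(\Lambda)/\operatorname{rad}\Xi_i(\Lambda)$. Choose a basis among them successively, using a new point each time. The corresponding map $\bigoplus\Lambda e_{l(c)}\to\Xi_i(\Lambda)$ is a projective cover, and hence an isomorphism.

Do this for all $i$, with disjoint sets of points. We get a finite set $\Sigma\subset U$ and labels $i(x),b(x),c(x)$ for $x\in\Sigma$ such that, for all $i$ and $N$,
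$$\operatorname{Ext}^m_\Lambda(R_i,N)\oplus\bigoplus_{i(x)=i}N_{c(x)}\ \xrightarrow{\ \sim\ }\ \operatorname{Ext}^m_Z(\mathcal R_i,\Phi N).\tag{6}$$

**Step 4: removing the error.** Let $\sigma:\widetilde Z\to Z$ be the blow-up of $\Sigma$, with exceptional divisors $E_x$. Define $\widetilde\Phi M\supset\sigma^*\Phi M$ by replacing the summand $M_{c(x)}\otimes\mathcal O$ with $M_{c(x)}\otimes\mathcal O(E_x)$ near each $E_x$. This is a bundle functor.

Define $B_i$ by modifying $\sigma^*\mathcal P_i$ near each $E_x$, using the chosen frame:

* if $i=i(x)$, twist the summand spanned by $b(x)$ by $\mathcal O(-(m-1)E_x)$;
* if $l(c(x))=i$, twist the summand spanned by $e_i\in(P_i)_{c(x)}$ by $\mathcal O(E_x)$.

The projection $\mathcal P_i\to\Phi P_i$ induces a map $b_i:B_i\to\widetilde\Phi P_i$. By the second rule, $B_i\to\widetilde\Phi S_i$ is surjective. Its kernel $K_i\subset\sigma^*\mathcal R_i$ is obtained by applying the first rule alone.

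Fix a module $N$. Put $\mathcal X=\mathcal Hom(\mathcal R_i,\Phi N)$ and $\widetilde{\mathcal X}=\mathcal Hom(K_i,\widetilde\Phi N)$. Near $E_x$, the inclusion $\sigma^*\mathcal X\subset\widetilde{\mathcal X}$ is a sum of inclusions $\mathcal O\subset\mathcal O(aE_x)$ with $a\in\{0,1,m-1,m\}$. Since $m\ge2$, the value $a=m$ occurs only when $i=i(x)$, and then exactly on $b(x)^*\otimes N_{c(x)}$.

By duality, near $x$ we have
$$(\sigma_*\mathcal O(aE_x))^\vee=\sigma_*\mathcal O((m-1-a)E_x).$$
This is $\mathcal O$ for $0\le a<m$, and it is the ideal of $x$ for $a=m$. So the dual of $\mathcal X\to\sigma_*\widetilde{\mathcal X}$ fits into an exact sequence of sheaves
$$0\to(\sigma_*\widetilde{\mathcal X})^\vee\to\mathcal X^\vee\to\bigoplus_{i(x)=i}N_{c(x)}^*\otimes k(x)\to0.$$

Serre duality gives $H^q(\mathcal X)\cong H^q(\widetilde{\mathcal X})$ for $q\le m-2$. It also gives an exact sequence
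$$0\to H^{m-1}(\mathcal X)\to H^{m-1}(\widetilde{\mathcal X})\to\bigoplus_{i(x)=i}N_{c(x)}\xrightarrow{\theta}H^m(\mathcal X)\to H^m(\widetilde{\mathcal X})\to0.$$
By (6), $\theta$ is injective and its image is complementary to $\operatorname{Ext}^m_\Lambda(R_i,N)$. Therefore
$$\operatorname{Ext}^q_\Lambda(R_i,N)\to H^q(\mathcal X)\to\operatorname{Ext}^q(K_i,\widetilde\Phi N)$$
is bijective for all $q$. By naturality of $\sigma^*\Phi\to\widetilde\Phi$, this composite is the map (1). So $b_i$ is good. ∎

### Proof of Proposition 7.2

**Step 1: replacing the bundles by line bundles.** We construct a variety $Y$ with a birational morphism to $Z\times\mathbb P^1$. Writing $\pi:Y\to Z$ for the projection, we also construct line bundles $L_i$ and $\mathcal N$ on $Y$ such that
$$\pi_*L_i^{-1}=B_i^\vee[-1],\qquad \pi_*(L_i\otimes\mathcal N)=0,\tag{7}$$
and such that $\mathcal N$ has negative degree on the generic fibre of $\pi$.

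We use the classical Bourbaki construction. Let $\mathcal F$ be a globally generated bundle of rank $\rho$ on a variety $Y_0$. Let $Y_1\subset\mathbb P(\mathcal F)$ be the zero locus of $\rho-1$ general sections of $\mathcal O(1)$, and let $q:Y_1\to Y_0$ be the projection. By Bertini's theorem, $Y_1$ is smooth of dimension $\dim Y_0$. The Koszul resolution gives
$$q_*\mathcal O=\mathcal O,\qquad q_*\mathcal O(1)=\operatorname{Cone}(\mathcal O^{\rho-1}\to\mathcal F),\qquad q_*\mathcal O(-1)=(\det\mathcal F)^{-1}.\tag{8}$$
So $Y_1$ is connected. The fibres of $q$ are linear spaces, so $q$ is birational.

Let $h$ denote the pullback of $\mathcal O_{\mathbb P^1}(1)$. Choose a line bundle $\mathcal A$ on $Z$ such that all $B_i\otimes\mathcal A$ are globally generated. Starting from $Z\times\mathbb P^1$, apply the construction successively to the pullbacks of the $B_i\otimes\mathcal A\otimes h$. Call the result $Y$.

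Let $M_i$ be the pullback to $Y$ of the $i$-th bundle $\mathcal O(1)$, twisted by $\mathcal A^{-1}\otimes h^{-1}$. Since $\mathcal O_{\mathbb P^1}(-1)$ has no cohomology, (8) gives
$$\pi_*M_i=B_i,\qquad\pi_*(M_i^{-1}\otimes h^{\rho-2})=0.$$

Put $\omega=\omega_Y\otimes\pi^*\omega_Z^{-1}$, and set
$$L_i=M_i\otimes\omega^{-1},\qquad\mathcal N=\omega^2\otimes h^{2-\rho}.$$
Duality says that $\pi_*(M^{-1}\otimes\omega)[1]=(\pi_*M)^\vee$ for every line bundle $M$, and this gives (7). The degree of $\mathcal N$ on the generic fibre is $-\rho-2$.

These properties survive pullback to a variety mapping birationally onto $Y$. They also survive twisting $\mathcal N$ by a line bundle from $Z$.

**Step 2: a rational variety containing $Y$.** We claim that, after such changes, $Y$ is a divisor in a rational variety $W$ with normal bundle $\mathcal N$, and all $L_i$ extend to $W$.

Embed $Y$ in a product $\Pi$ of projective spaces so that each $L_i$ is restricted from $\Pi$. Choose a possibly singular hypersurface $\overline Z\subset\mathbb P^{m+1}$ birational to $Z$, with generic point $\eta$.

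The generic fibre of $\pi$ is $\mathbb P^1_{k(Z)}$. Its map to each factor of $\Pi$ is given by binary forms without a common zero. Lift their coefficients from $k(Z)$ to $\mathcal O_{\mathbb P^{m+1},\eta}$. By properness, the lifted forms still have no common zero. They define a morphism $U\times\mathbb P^1\to\Pi$ for some open neighbourhood $U$ of $\eta$. We may assume that $\overline Z\cap U$ is smooth.

By Hironaka's theorems [H], there is a birational morphism $W_1\to\mathbb P^{m+1}\times\mathbb P^1$ from a variety with three properties:

* it is an isomorphism over $U\times\mathbb P^1$;
* the map to $\Pi$ extends to $W_1$;
* the strict transform $Y'$ of $\overline Z\times\mathbb P^1$ is smooth.

Then $Y'$ maps birationally onto $Y\subset\Pi$. Replace $Y$ by $Y'$. The $L_i$ now extend to $W_1$, and the normal bundle $\mathcal N_1$ of $Y$ is trivial on the generic fibre of $\pi$.

The bundle $\mathcal N_1\otimes\mathcal N^{-1}$ has positive degree on that fibre, so its zeroth direct image is nonzero. Twist $\mathcal N$ by a sufficiently negative line bundle from $Z$. We then have $\mathcal N_1\otimes\mathcal N^{-1}=\mathcal O_Y(C)$ for an effective divisor $C\subset Y$.

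Blow up the subscheme $C$ in $W_1$. Locally, let $y$ define $Y$ and let the regular sequence $(y,c)$ define $C$. The blow-up is $\{yv=cu\}\subset W_1\times\mathbb P^1_{[u:v]}$, and the strict transform of $Y$ is the Cartier divisor $u=0$. This divisor is isomorphic to $Y$, so the blow-up is smooth along it. Its normal bundle is $\mathcal N_1(-C)=\mathcal N$. Resolving the singularities away from it proves the claim.

Blowing up one more point, we may also assume that $W$ contains a divisor $H\cong\mathbb P^{m+1}$ disjoint from $Y$. Since $W$ is rational, $R\Gamma(\mathcal O_W)=k$ and $R\Gamma(\mathcal O_W(-H))=0$.

**Step 3: the variety $V$.** Choose distinct points $\infty,t_1,\dots,t_r\in\mathbb P^1$. Let $V$ be the blow-up of $W\times\mathbb P^1$ along the disjoint smooth centres
$$Y\times\{\infty\},\quad H\times\{t_1\},\ \dots,\ H\times\{t_r\}.$$
It is rational of dimension $m+3$. It contains the following smooth divisors:

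* the strict transform $E\cong Y\times\mathbb P^1$ of $Y\times\mathbb P^1$, with normal bundle $\mathcal N\boxtimes\mathcal O(-1)$;
* the strict transforms $F_i\cong W$ of $W\times\{t_i\}$, with normal bundles $\mathcal O_W(-H)$.

The $F_i$ are pairwise disjoint, and $F_i$ meets $E$ transversally along $Y\times\{t_i\}$.

Let $j:D(Z)\to D(V)$ be pullback to $E$ followed by pushforward to $V$. We have $\pi_*\mathcal O_Y=\mathcal O_Z$, and $\mathcal O_E(E)$ has zero pushforward to $Y$. So $j$ is an embedding by (F1).

Let $\mathcal L_i$ be the extension of $L_i$ to $F_i\cong W$, viewed as a sheaf on $V$. By (F1) and the end of Step 2, it is exceptional. The $\mathcal L_i$ have disjoint supports, so they form a block.

Finally, (F1), transversality, the disjointness of $H$ and $Y$, and (7) give natural isomorphisms
$$\operatorname{RHom}(ja,\mathcal L_i)=R\Gamma(Y,\pi^*a^\vee\otimes L_i\otimes\mathcal N)[-1]=0,$$
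$$\operatorname{RHom}(\mathcal L_i,ja)=R\Gamma(Y,L_i^{-1}\otimes\pi^*a)[-1]=\operatorname{RHom}_Z(B_i,a)[-2].$$
So the objects $G_i=\mathcal L_i[-2]$ satisfy (2). This proves Proposition 7.2, and with it Theorem B. ∎
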